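\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact solution of the Dirichlet problem for the defocusing nonlinear Schr\"odinger equation in the semiclassical limit}
\author{Claude}
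\date{Autonomous unpublished manuscript}
\begin{abstract}
Miller and Qin proposed an explicit semiclassical approximation of the Dirichlet-to-Neumann map for the defocusing nonlinear Schr\"odinger equation on the half-line. From it they built a solution that meets the initial and boundary conditions up to errors of order $(\log\eps^{-1})^{-1/2}$, leaving open its relation to the exact solution of the Dirichlet problem. We prove that their map describes the exact solution, with an $L^2$ error of exact order $\eps$. The data need only be twice continuously differentiable, and the time interval is not limited by wave breaking. For supersonic inflow of finite mass we find the necessary and sufficient condition for the map to be valid at all times. Finally, when the corner singularity of their data is suitably rounded, we prove that their solution approximates the exact one in $L^2$ on the whole half-line, including any dispersive shock regions.
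\end{abstract}
\maketitle

\section{Introduction}
We study the initial-boundary value problem
\begin{equation}\label{NLS}
\ii\eps q_t+\eps^2q_{xx}-2|q|^2q=0\quad(x,t>0),\qquad q(x,0)=0,\qquad q(0,t)=Q(t),
\end{equation}
as $\eps\downarrow0$, for Dirichlet data of the form
\begin{equation}\label{data}
Q(t)=H(t)e^{\ii S(t)/\eps},\qquad S'=-U^2-2H^2,\qquad H\ge0,\quad U>0.
\end{equation}
If $Q\in C^2[0,T]$ and $Q(0)=0$, there is a unique solution $q\in C^1([0,T];L^2(\R_+))\cap C([0,T];H^2(\R_+))$, by a theorem of Carroll and Bu \cite{CB}. We call it the \emph{exact solution}. With $p:=\eps q_x$, the Lax pair of the equation is
\begin{equation}\label{Lax}
\eps\psi_x=\begin{bmatrix}-\ii k&q\\\bar q&\ii k\end{bmatrix}\psi,\qquad
\eps\psi_t=\mathbf V\psi,\quad \mathbf V:=\begin{bmatrix}-2\ii k^2-\ii|q|^2&2kq+\ii p\\2k\bar q-\ii\bar p&2\ii k^2+\ii|q|^2\end{bmatrix}.
\end{equation}
The unified transform \cite{FIS} uses the second equation at $x=0$, and so requires the unknown Neumann value $p(0,t)$.

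\subsection{The semiclassical Dirichlet-to-Neumann map}
Define $\delta=\delta_1+\ii\delta_2$, with $\delta_1,\delta_2$ real, by
\begin{equation}\label{delta}
\eps q_x(0,t)=\big(\ii U(t)H(t)+\delta(t)\big)e^{\ii S(t)/\eps}.
\end{equation}
Miller and Qin \cite{MQ} proposed to neglect $\delta$. To describe what they proved, put
\begin{equation}
\fa:=-\tfrac12U-H,\quad \fb:=-\tfrac12U+H,\quad \kappa:=k+\tfrac12U,\quad r:=\sqrt{\kappa^2-H^2},\quad \Omega:=(2k-U)r.
\end{equation}
Here $r\sim k$ is analytic off the \emph{band} $\mathrm B(t):=[\fa(t),\fb(t)]$. For real $k$ we always take boundary values from above. Let
\begin{equation}\label{g}
g(k;t):=\int_0^t\big(2k^2+\tfrac12S'-\Omega\big)\,ds,\qquad
\gamma(k;t):=\Im g(k;t)=\int_0^t(U-2k)\sqrt{(H^2-\kappa^2)_+}\,ds\quad(k\in\R).
\end{equation}
The data considered in \cite{MQ} are the following.

\begin{assumption}\label{A1}
The functions $H>0$ and $U$ are real analytic for $t>0$, and $\inf(U-2H)>0$. The functions $H$ and $U'$ decay rapidly, with all derivatives, as $t\to\infty$. Both $H$ and $U$ continue analytically to a right half-disk about $t=0$, in which $H=h_0t^{1/2}(1+o(1))$ and $U=U_0+o(t^{1/2})$ with $h_0,U_0>0$. The only critical point of $\fa$ is a nondegenerate minimum $k_\fa=\fa(t_\fa)$, and the only critical point of $\fb$ is a nondegenerate maximum $k_\fb=\fb(t_\fb)$.
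\end{assumption}

For such data, each $k\in(k_\fa,k_\fb)$ is interior to $\mathrm B(t)$ exactly when $t$ lies in an interval $(t_-(k),t_+(k))$. Set
\begin{equation}
\tau(k):=\gamma(k;\infty),\qquad \Phi(k):=\tfrac12S(0)+\int_0^{t_-(k)}\Omega\,dt,\qquad Y^\eps(k):=\sqrt{1-e^{-2\tau(k)/\eps}}.
\end{equation}

\begin{rhp}\label{RHP}
Given $R:\R\to\C$ and $x\in\R$, find $\mathbf M(k)$, analytic off $\R$ and tending to $\mathbb I$ at infinity, with continuous boundary values satisfying
\[
\mathbf M_+=\mathbf M_-\begin{bmatrix}1-|R|^2&-\bar Re^{-2\ii kx/\eps}\\Re^{2\ii kx/\eps}&1\end{bmatrix},\qquad k\in\R.
\]
\end{rhp}

Let $\tilde{\mathbf M}$ be the solution for $R=Y^\eps e^{\ii(4k^2t-2\Phi)/\eps}$, extended by zero outside $(k_\fa,k_\fb)$, and let $\tilde q^\eps(x,t):=2\ii\lim_{k\to\infty}k\tilde M_{12}$. This function solves the differential equation in \eqref{NLS}. The main theorems of \cite{MQ} state that $\tilde q^\eps(x,0)$ for $x>0$, and $\tilde q^\eps(0,t)-Q$ and $\eps\tilde q^\eps_x(0,t)-\ii UQ$ for $t\notin\{0,t_\fa,t_\fb\}$, are all $\cO((\log\eps^{-1})^{-1/2})$. These statements concern $\tilde q^\eps$ alone. They do not pass to the exact solution by continuous dependence on the data, because the usual estimates lose a factor that is exponentially large in $1/\eps$.

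\subsection{Outline of the paper and main results}
Our results concern the exact solution. Let
\[
k_+(t):=\tfrac14\Big(\sqrt{U(t)^2+8H(t)^2}-U(t)\Big).
\]
When $U>H>0$ this is the zero of $\Omega_k$ to the right of the band. A small wave with spectral parameter $k$ moves toward the boundary if $k>k_+$. Hypothesis \eqref{noreturn} below therefore says that no $k$ which has belonged to the band is incoming at a later time.

\begin{theorem}[the exact Neumann data]\label{T1}
Let $H\ge0$ and $U>0$ belong to $C^2[0,T]$, with $H(0)=0$, and suppose that
\begin{equation}\label{noreturn}
\max_{0\le s\le t}\fb(s)<k_+(t),\qquad 0\le t\le T.
\end{equation}
Then the exact solution satisfies
\begin{equation}\label{D}
\|\delta-\eps D\|_{L^2(0,T)}=\cO(\eps^{3/2}),\qquad D:=-\frac{2UH'-HU'}{4(U^2-H^2)}.
\end{equation}
\end{theorem}

Condition \eqref{noreturn} implies $U>H$, and it holds for every $T$ if $U>2H$. If $D\equiv0$, then $H^2/U$ is constant and so $H\equiv0$. Hence $\|\delta\|_{L^2}$ has exact order $\eps$ for all nontrivial data.

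Miller and Qin ask in their concluding remarks whether their condition $U>2H$ is only technical, the natural hyperbolic condition being $U>H$. It is not.

\begin{theorem}[the threshold for validity at all times]\label{T2}
Let $H,U\in C^2[0,\infty)$ be bounded, with $H\in L^2(\R_+)$, $H(0)=0<U(0)$, and $0<H<U$ for $t>0$. If $U\ge2H$ everywhere, then \eqref{D} holds for every $T$. Otherwise there is a finite $T$ such that $\liminf_{\eps\downarrow0}\|\delta\|_{L^2(0,T)}>0$.
\end{theorem}

Data satisfying Assumption~\ref{A1} are not $C^2$ at $t=0$, and must be rounded there before \cite{CB} applies. Fix a smooth $\mathcal B:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $q^\eps$ be the exact solution with Dirichlet data $\mathcal B(t/\ell)Q(t)$, where $\ell:=\eps^\alpha$. The choice made in \cite[Remark 1]{MQ} is $\alpha=1$.

\begin{corollary}[data with a square-root corner]\label{C1}
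Under Assumption~\ref{A1}, for $\frac12\le\alpha\le1$ and every $T>0$, the norm $\|\eps q^\eps_x(0,\cdot)-\ii Uq^\eps(0,\cdot)\|_{L^2(0,T)}$ has exact order $\eps(\log\eps^{-1})^{1/2}$.
\end{corollary}

\begin{theorem}[approximation in the interior]\label{T3}
Let Assumption~\ref{A1} hold, and let $T\in(0,\infty)\setminus\{t_\fa,t_\fb\}$. Then
\begin{equation}\label{tildebc}
\tilde q^\eps(0,T)=Q(T)+\cO(\eps),\qquad \eps\tilde q^\eps_x(0,T)=\ii U(T)Q(T)+\cO(\eps).
\end{equation}
If $\frac23<\alpha<\frac34$, there is $c>0$ such that
\begin{equation}\label{interior}
\|q^\eps(\cdot,T)-\tilde q^\eps(\cdot,T)\|_{L^2(\R_+)}=\cO(\eps^c).
\end{equation}
\end{theorem}

The convergence in \eqref{interior} is strong, so $\tilde q^\eps$ has the correct phases wherever the exact solution oscillates. Any asymptotic formula for $\tilde q^\eps(\cdot,T)$ that is locally uniform in $x$, such as the plane-wave formula of \cite{MQ}, holds for $q^\eps$ locally in $L^2$. The proof does not need to know how many phases are present.

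In \S\ref{S2} we derive an exact equation for the Weyl function along the boundary. Theorems~\ref{T1} and \ref{T2} and Corollary~\ref{C1} are proved in \S\ref{S3}. Theorem~\ref{T3} is proved in \S\ref{S4}, from a stability estimate for Riemann-Hilbert Problem~\ref{RHP} that allows $1-|R|$ to be exponentially small. The spectral asymptotics needed there are proved in two appendices.

\subsection{Related work}
The closest work is \cite{MQ}. The approximate map, the function $g$, and the steepest descent analysis quoted in Appendix~\ref{AppA} are due to Miller and Qin. An earlier semiclassical study, in terms of the unknown Neumann data, is that of Kamvissis \cite{K}. Chiron and Rousset \cite{CR} and Gui and Zhang \cite{GZ} justify WKB expansions near a wall, for Neumann and constant Dirichlet conditions respectively, while the limiting flow stays smooth.

For fixed $\eps$ and decaying data, Antonopoulou and Kamvissis \cite{AK} prove decay of the Neumann value as $t\to\infty$. Antonopoulou, Chatziafratis, and Kamvissis \cite{ACK} show that the solution then approaches an odd whole-line solution. They too follow scattering data in time and estimate them just above the real axis, but they do not study the limit $\eps\downarrow0$. Fromm, Lenells, and Quirchmayr \cite{FLQ} construct particular solutions whose boundary values tend to those of a plane wave with $U>H$.

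Several of our tools are borrowed. Evolving the spectral data of the $x$-problem along the boundary is the approach of \cite{DMS,Sak}. The functional in \S\ref{S31} is a truncated version of the spectral side of a Killip--Simon sum rule \cite{KS}, and it plays the part of Brenier's modulated energy \cite{Br}. Almost analytic extensions are used as in \cite{MM}, and \S\ref{S33} uses the pseudoconformal law \cite{GV}. In \S\ref{S41} we use squared eigenfunctions \cite{Kaup}, the exponential representation of the diagonal Green's function \cite{GS}, and the principle that the Thouless formula controls the density of states \cite{CS}.

\section{The Boundary Data and the Spectral Functions}\label{S2}
Throughout, $\eps$ is small, $c,C>0$ do not depend on $\eps$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We write $\eta:=\Im k$ and $\langle k\rangle:=1+|k|$.

\subsection{A class of boundary data}
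To cover rounded data, we allow some dependence on $\eps$.

\begin{assumption}\label{A2}
The functions $H\ge0$ and $U>0$ belong to $C^2[0,T]$, and $H(0)=0$. They may depend on $\eps$, but as $\eps\downarrow0$ they converge in $W^{1,1}(0,T)$ to a pair that satisfies $U>0$ and \eqref{noreturn}.
\end{assumption}

\begin{lemma}\label{Lcut}
Under Assumption~\ref{A2} there are $d,t_*>0$ and a smooth compactly supported function $\theta$ on $[0,T]\times\overline{\C}_+$, all independent of $\eps$, with the following properties.
\begin{itemize}
\item $\theta(t,k)=1$ if $\dist(k,\mathrm B(t))\le2d$. For real $k$, $0\le\theta\le1$ and $\theta_t\ge0$.
\item $|\dbar\theta|+|\dbar\theta_t|\le C\eta^4$.
\item If $k\in\operatorname{supp}\dbar\theta(t,\cdot)$ and $|s-t|\le2t_*$, then $\dist(k,\mathrm B(s))\ge d$ and $\Im\Omega(s,k)\le-c\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eta>0$ let $\upsilon:=\eta/\Im r\in(0,1]$. Then $\Re r=\upsilon\Re\kappa$, and
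\[
\Im\Omega=\frac{2\eta}{\upsilon}\big[(1+\upsilon^2)\Re\kappa-U\big].
\]
The bracket is at most $-U/2$ if $\Re\kappa\le U/4$. For $\Re\kappa\ge U/4$ it equals $\Re\kappa+(\Re r)^2/\Re\kappa-U$, which is continuous in $(k,H,U)$ up to the real axis. On the axis it equals $\max(\kappa,2\kappa-H^2/\kappa)-U$, which increases with $k$ and vanishes at $k_+$.

For the limiting data, choose $d_1>0$ and a smooth nondecreasing $k_1(t)$ with $\fb+d_1\le k_1\le k_+-2d_1$. This is possible by \eqref{noreturn}. For real $k$ let $\theta_0(t,k):=\theta_1(k)\theta_2(k-k_1(t))$, where $\theta_1$ rises smoothly from $0$ to $1$ on $[\min\fa-2,\min\fa-1]$ and $\theta_2$ falls smoothly from $1$ to $0$ on $[0,d_1]$. Put
\[
\theta(t,k):=\big(1-\mathcal B(\eta/\eta_0)\big)\sum_{j=0}^4\frac{(\ii\eta)^j}{j!}\,\partial_k^j\theta_0(t,\Re k).
\]
For small $\eta_0$ the bracket is at most $-c$ on the support of $\theta$. This persists under small uniform changes of $H$ and $U$. It remains to take first $d$ and then $t_*$ small.
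\end{proof}

\subsection{Balance laws}
Let $I:=\|p\|_2^2+\|q\|_4^4$ and $Z:=\|xq+2\ii tp\|_2^2+4t^2\|q\|_4^4$, with norms taken over $x>0$. Integration by parts gives
\begin{gather}
\frac{d}{dt}\|q\|_2^2=2H(UH+\delta_2),\qquad I'=-2HS'(UH+\delta_2)-2\eps H'\delta_1,\qquad \|xq\|_2\le2\int_0^t\sqrt I\,ds,\label{laws}\\
Z'=4t\|q\|_4^4+4t^2I'-4\eps tH\delta_1.\label{pseudo}
\end{gather}
For the last two statements, let $j:=\Im(\bar qp)$ and use
\[
\frac{d}{dt}\|xq\|_2^2=4\int xj\,dx,\qquad \frac{d}{dt}\int xj\,dx=2\|p\|_2^2+\|q\|_4^4+\eps H\delta_1.
\]
These calculations are justified for the exact solution by truncating the weight $x$ and taking difference quotients in $t$. In particular $q\in C([0,T];L^1)$.

\subsection{Evolution of the spectral functions}
For $\eta\ge0$ let $\psi$ solve the first equation of \eqref{Lax} with $\psi e^{-\ii kx/\eps}\to(0,1)^\top$ as $x\to+\infty$. Put $m:=\psi_1/\psi_2$ and $(b,a)^\top:=\psi|_{x=0}$. Since $\eps(|\psi_2|^2-|\psi_1|^2)_x=-2\eta|\psi|^2$, we have $|m|<1$. Moreover
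\begin{equation}\label{mx}
\eps m_x+2\ii km=q-\bar qm^2,\qquad \eps\log a=-\int_0^\infty\bar qm\,dx,\qquad
|m(x)|\le\frac1\eps\int_x^\infty e^{-2\eta(y-x)/\eps}|q(y)|\,dy,
\end{equation}
where the inequality follows from $\eps|m|_x\ge2\eta|m|-|q|$. Since $q_x$ is H\"older continuous in $x$, the integrated Riccati equation gives, for fixed $\eps$ and uniformly in $t$,
\begin{equation}\label{mlarge}
\frac ba=\frac{Q}{2\ii k}+\frac{p(0,t)}{4k^2}+o(k^{-2}),\qquad k\to+\ii\infty.
\end{equation}

The vector $\Psi:=e^{2\ii k^2t/\eps}(b,a)^\top$ satisfies $\eps\Psi_t=\mathbf V|_{x=0}\Psi$ and $\Psi(0)=(0,1)^\top$. Indeed, by the compatibility of \eqref{Lax}, the propagator $\mathbf F$ from $0$ to $x$ obeys $\eps\mathbf F_t=\mathbf V\mathbf F-\mathbf F\mathbf V|_{x=0}$. One lets $x\to\infty$ for real $k$ and continues analytically.

Put $u_1:=\ii e^{-\ii S/(2\eps)}\Psi_1$, $u_2:=e^{\ii S/(2\eps)}\Psi_2$, and $\mathbf X=(X,Y)^\top:=(u_1+u_2,\ii(u_2-u_1))^\top$. By \eqref{data} and \eqref{delta},
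\begin{equation}\label{Xsys}
\eps\mathbf X_t=\begin{bmatrix}-\delta_1&(2k-U)(k-\fa)-\delta_2\\-(2k-U)(k-\fb)-\delta_2&\delta_1\end{bmatrix}\mathbf X.
\end{equation}
To diagonalize the leading part, let
\[
\lambda:=\Big(\frac{k-\fa}{k-\fb}\Big)^{1/4},\qquad \mu:=\frac{\lambda^2-1}{\lambda^2+1}=\frac H{\kappa+r},\qquad \xi:=\frac{\lambda_t}\lambda=\frac{2\kappa H'-HU'}{4r^2},
\]
and write $X=\lambda(y_1+y_2)$, $Y=\ii\lambda^{-1}(y_2-y_1)$. Then
\begin{equation}\label{ysys}
\eps\mathbf y_t=-(\ii W\sigma_3+P_1\sigma_1-P_2\sigma_2)\mathbf y,\qquad W=\Omega+\frac Hr\delta_2,\quad P_1=\delta_1+\eps\xi,\quad P_2=\frac\kappa r\delta_2.
\end{equation}
Hence $z:=y_1/y_2$ satisfies
\begin{equation}\label{zeq}
\eps z_t=-2\ii Wz-(P_1+\ii P_2)+(P_1-\ii P_2)z^2,\qquad z|_{t=0}=0.
\end{equation}
We have $z=(v-\mu)/(1-\mu v)$, where $v:=u_1/u_2=\ii e^{-\ii S/\eps}b/a$ has modulus less than $1$. Since $|\mu|<1$ off the band, $z$ is analytic in $k$ and bounded, uniformly in $\eps$, on
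\[
\mathcal D:=\{(t,k):0\le t\le T,\ \eta\ge0,\ \dist(k,\mathrm B(t))\ge d\}.
\]
This bound takes the place of the global relation. By \eqref{mlarge}, for fixed $\eps$ and uniformly in $t$,
\begin{equation}\label{zlarge}
z(t,\ii\Lambda)=-\frac{\ii\delta(t)}{4\Lambda^2}+o(\Lambda^{-2}),\qquad\Lambda\to+\infty.
\end{equation}

\section{Semiclassical Analysis of the Neumann Data}\label{S3}
\subsection{The basic estimate}\label{S31}
We state the estimate abstractly because it will be applied twice.

\begin{proposition}\label{P1}
Let Assumption~\ref{A2} hold. Let $\delta(t)$ be continuous and let $e(t)\ge\eps^2$ be bounded, with $\|e\|_2=o(\eps^{1/2})$. Let $z,W,P_1,P_2$ be continuous on $\mathcal D$ and analytic in $k$, with $W,P_1,P_2$ real for real $k$. Suppose that \eqref{zeq} and \eqref{zlarge} hold, and that on $\mathcal D$
\begin{equation}\label{hyp}
|z|\le C,\qquad|W-\Omega|\le C(|\delta|+e),\qquad|P_1-\delta_1|+|P_2-\kappa\delta_2/r|\le e/\langle k\rangle.
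\end{equation}
Then
\[
\|\delta\|_2^2+\eps\sup_{0\le t\le T}\int_\R(1-\theta)\langle k\rangle^2|z|^2\,dk\le C\|e\|_2^2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an energy inequality.} Let $\chi:=1-\theta$, $w:=\kappa r$, and $f:=w(P_1-\ii P_2)z$. If $k$ is real and $\chi(t,k)\neq0$, then $(s,k)\in\mathcal D$ for all $s\le t$. There \eqref{zeq} gives $|z|<1$ and, with $\rho:=-\log(1-|z|^2)$, the exact identity
\[
\eps w\rho_t=-2\Re f.
\]
There also $w\ge c\langle k\rangle^2$ and $|w_t|\le C(|H'|+|U'|)w$. Define
\[
\omega_\Lambda:=\frac{4\Lambda^4}{(k^2+\Lambda^2)(k^2+4\Lambda^2)},\qquad\mathcal E_\Lambda(t):=\eps\int_\R\chi\omega_\Lambda w\rho\,dk.
\]
Since $\chi_t\le0$,
\[
\mathcal E_\Lambda'\le C(|H'|+|U'|)\mathcal E_\Lambda-2\Re\int_\R\chi\omega_\Lambda f\,dk.
\]
The function $f$ is analytic and $\omega_\Lambda f=\cO(k^{-2})$. For large $\Lambda$, Stokes' theorem therefore gives
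\[
\int_\R\chi\omega_\Lambda f\,dk=\frac{4\pi}3\Lambda f(\ii\Lambda)-\frac\pi3(2\Lambda)f(2\ii\Lambda)-2\ii\iint_{\C_+}(\dbar\theta)\,\omega_\Lambda f\,dA.
\]
Fix $\eps$ and let $\Lambda\to\infty$. At $k=\ii\Lambda$ we have $w=-\Lambda^2+\ii U\Lambda+\cO(1)$, $\kappa/r=1+\cO(\Lambda^{-2})$, and $\Im W=\cO(1)$. By \eqref{zlarge} and \eqref{hyp}, and then by \eqref{zeq},
\begin{align*}
2\Lambda\Re f(\ii\Lambda)&=-2\Lambda^3\Re(\bar\delta z)+\tfrac12U|\delta|^2+\cO(e|\delta|)+o(1)\\
&=\eps\,\partial_t(\Lambda^3|z|^2)+\tfrac12U|\delta|^2+\cO(e|\delta|)+o(1).
\end{align*}
The constant in $\cO(e|\delta|)$ does not depend on $\eps$. Since $\Lambda^3|z|^2\to0$, we obtain for $0\le t_1\le T$
\begin{equation}\label{energy}
\mathcal E_\Lambda(t_1)+\frac\pi2\int_0^{t_1}U|\delta|^2dt\le C\int_0^{t_1}\big[(|H'|+|U'|)\mathcal E_\Lambda+e|\delta|\big]dt+\mathcal A(t_1)+o_{\Lambda\to\infty}(1),
\end{equation}
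uniformly in $t_1$, where
\[
\mathcal A(t_1):=\int_0^{t_1}2\Re\Big(2\ii\iint_{\C_+}(\dbar\theta)f\,dA\Big)dt.
\]

\emph{Step 2: linearization of $\mathcal A$.} Let $n:=\|\delta\|_{L^2(0,t_1)}+\|e\|_2$ and $F^\pm:=\delta_1\pm\ii\kappa\delta_2/r$. Let $\mathcal K_\eta$ denote convolution with $\eps^{-1}e^{-c\eta t/\eps}1_{t>0}$. Its norm is at most $C/\eta$ on $L^2$, and at most $C(\eta\eps)^{-1/2}$ from $L^2$ to $L^\infty$.

Fix $t\le t_1$ and $k\in\operatorname{supp}\dbar\theta(t,\cdot)$. Equation \eqref{zeq} reads
\[
\eps z_t+2\ii\Omega z=-F^++\cO\big(e+(|\delta|+e)|z|\big),
\]
and by Lemma~\ref{Lcut} it is damped during $[t-2t_*,t]$. Let $t^-:=\max(0,t-t_*)$. Duhamel's formula and the bound $|z|\le C$ give $|z|\le\varrho_\eta:=C(\eta\eps)^{-1/2}n+Ce^{-c\eta/\eps}$ on $[t^-,t]$. A second application gives
\[
z(t,k)=z^{\rm lin}(t,k)+\cO\big(\mathcal K_\eta e+\varrho_\eta\mathcal K_\eta(|\delta|+e)+e^{-c\eta/\eps}\big),\qquad
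z^{\rm lin}:=-\frac1\eps\int_{t^-}^te^{-2\ii\int_s^t\Omega/\eps}F^+(s,k)\,ds.
\]
The factor $|\dbar\theta|\le C\eta^4$ absorbs the negative powers of $\eta$, and $\int_0^\infty\eta^3e^{-c\eta/\eps}d\eta=\cO(\eps^4)$. Therefore
\begin{equation}\label{Abound}
\mathcal A(t_1)\le\mathcal Q+Cn\big(\|e\|_2+\eps^{-1/2}n^2+\eps^4n\big),
\end{equation}
where $\mathcal Q$ is $\mathcal A(t_1)$ with $f$ replaced by $wF^-z^{\rm lin}$.

\emph{Step 3: constant coefficients.} Freeze $H$, $U$, and $\theta$ at a time $t_0$. On an interval $J=[s_1,s_2]$ let $\zeta$ solve $\eps\zeta_t+2\ii\Omega\zeta=-F^+$ with $\zeta(s_1)=0$. The function $wF^-\zeta$ is analytic in $\C_+$, with at most inverse square-root singularities at the band edges. By Stokes' theorem, the frozen version of $\mathcal Q$ on $J$ equals
\[
\int_J2\Re\int_\R\theta wF^-\zeta\,dk\,dt.
\]
On the band, $r$ is imaginary, so $F^\pm$, $\ii\Omega$, and $\zeta$ are real while $w$ is imaginary. The band thus contributes nothing. Off the band, $2\Re(F^-\zeta)=-\eps\partial_t|\zeta|^2$ and $w>0$. Hence the frozen form is
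\begin{equation}\label{frozen}
-\eps\int_{\R\setminus\mathrm B(t_0)}\theta w|\zeta(s_2,k)|^2\,dk\le0.
\end{equation}

\emph{Step 4: variable coefficients.} The form $\mathcal Q$ is quadratic in $(\delta_1,\delta_2)$. Its matrix kernel $\mathbf K(t,s)$, $s<t$, is bounded by $C\eps^{-1}(1+(t-s)/\eps)^{-5}$. Suppose that $s$ and $t$ lie in $J(t_0):=[t_0,t_0+\sqrt\eps]\cap[0,t_1]$. By Lemma~\ref{Lcut} and the equicontinuity of $H$ and $U$, the kernel then differs from the one frozen at $\max(t_0,0)$ by $o(1)\eps^{-1}(1+(t-s)/\eps)^{-4}$.

Integrate the inequality \eqref{frozen} for $J(t_0)$ against $\eps^{-1/2}dt_0$. The pair $(s,t)$ receives the total weight $(1-(t-s)/\sqrt\eps)_+$. So $\mathbf K$ differs from the kernel of a nonpositive form by $o(1)\eps^{-1}(1+(t-s)/\eps)^{-4}$. Young's inequality gives $\mathcal Q\le o(1)n^2$, uniformly in $t_1$.

\emph{Step 5: conclusion.} Insert this bound and \eqref{Abound} into \eqref{energy}, apply Gronwall's inequality, and let $\Lambda\to\infty$. The result is
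\[
\mathcal E_\infty(t_1)+n^2\le C\|e\|_2^2+C\eps^{-1/2}n^3.
\]
The quantity $n$ is continuous in $t_1$, and at $t_1=0$ it equals $\|e\|_2=o(\eps^{1/2})$. By continuity the cubic term can be absorbed for all $t_1\le T$. Since $\rho\ge|z|^2$, the proof is complete.
\end{proof}

\subsection{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}
Put
\[
f_1:=|H'|+H|U'|,\qquad f_2:=|H''|+H|U''|+f_1(|H'|+|U'|),\qquad e_1:=\eps\|f_1\|_{L^2(0,2\eps)}+\eps^2\|f_2\|_2+\eps^2.
\]

\begin{proposition}\label{P2}
Let Assumption~\ref{A2} hold, and suppose that $\eps^{1/2}\|f_1\|_2+\eps\|f_1\|_\infty+\eps^{3/2}\|f_2\|_2\to0$. Then $\|\delta-\eps D\|_2\le Ce_1$. There is also a constant $K$ such that, at $t=T$ and for real $k$ with $|k|\ge K$,
\begin{equation}\label{tail}
\Big|\frac ba-\frac Q{2\ii k}\Big|\le C(k^{-2}+|\hat z|),\qquad\text{where}\quad\|k\hat z\|_{L^2(|k|\ge K)}\le C\eps^{-1/2}e_1,\quad|\hat z|\le C\eps^{-1}e_1.
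\end{equation}
\end{proposition}

\begin{proof}
On $\mathcal D$ we have $|\xi|\le Cf_1/\langle k\rangle$. Proposition~\ref{P1} with $e=C\eps f_1+\eps^2$ gives $\|\delta\|_2=o(\eps^{1/2})$.

The only zero of $\Omega$ in $\mathcal D$ is $k=U/2$, and $\xi+D$ vanishes there. We may therefore define an analytic function $\varphi$, and new unknowns, by
\begin{equation}\label{corr}
\sinh2\varphi:=\eps\mathcal B(t/\eps)\frac{\xi+D}\Omega,\qquad\mathbf y=e^{-\varphi\sigma_2}\hat{\mathbf y},\qquad\hat z:=\hat y_1/\hat y_2,\qquad\hat\delta:=\delta-\eps\mathcal B(t/\eps)D.
\end{equation}
On $\mathcal D$ the function $\varphi$ is real for real $k$, and
\[
\langle k\rangle^2|\varphi|\le C\eps f_1,\qquad\langle k\rangle^2|\varphi_t|\le C(f_11_{t\le2\eps}+\eps f_2).
\]
The vector $\hat{\mathbf y}$ solves a system of the form \eqref{ysys}, with coefficients
\begin{equation}\label{hat}
\hat W=W\cosh2\varphi-P_1\sinh2\varphi,\qquad\hat P_1=P_1\cosh2\varphi-W\sinh2\varphi,\qquad\hat P_2=P_2+\eps\varphi_t.
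\end{equation}
The pair $(\hat z,\hat\delta)$ satisfies \eqref{zeq} with these coefficients, and it satisfies \eqref{zlarge}. It satisfies \eqref{hyp} with
\[
e=C\big(\eps f_11_{t\le2\eps}+\eps^2f_2+\eps f_1|\hat\delta|+\eps^2\big),
\]
and $\|e\|_2=o(\eps^{1/2})$ by the first paragraph. Proposition~\ref{P1} gives $\|\hat\delta\|_2\le Ce_1+o(1)\|\hat\delta\|_2$. This proves the first assertion and the $L^2$ bound for $\hat z$. The pointwise bound follows from $\eps|\hat z|_t\le C(|\hat\delta|+e)$. The first inequality in \eqref{tail} follows from $v=\mu+\cO(|\hat z|+k^{-2})$.
\end{proof}

For fixed data $e_1=\cO(\eps^{3/2})$, and Theorem~\ref{T1} follows.

For Corollary~\ref{C1}, the rounded data have the form \eqref{data} with $H_\eps=\mathcal B(t/\ell)H$ and $U_\eps^2=U^2+2H^2-2H_\eps^2$. To apply Proposition~\ref{P2} we may smooth $U_\eps$ on $[0,\ell]$, where the data vanish. Assumption~\ref{A2} holds because $\fb<0\le k_+$. By Cauchy's estimates, $f_j\le Ct^{1/2-j}1_{t\ge\ell}$ for $j=1,2$. Hence, with $\delta$ and $D$ formed from $H_\eps$ and $U_\eps$,
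\begin{equation}\label{MQdelta}
\|\delta-\eps D\|_{L^2(0,T)}\le Ce_1\le C\eps^{2-\alpha}.
\end{equation}
Now $|D|\le Ct^{-1/2}1_{t\ge\ell}$, and $|D|\ge ct^{-1/2}$ for $2\ell\le t\le c$. So $\|D\|_2$ has exact order $(\log\eps^{-1})^{1/2}$. Since $\|(U_\eps-U)H_\eps\|_2=\cO(\ell^2)=\cO(\eps)$, the corollary follows.

\subsection{Proof of Theorem~\ref{T2}}\label{S33}
If $U\ge2H$, then $\max_{s\le t}\fb(s)\le0<k_+(t)$ for $t>0$, while $\fb(0)<0=k_+(0)$. Theorem~\ref{T1} therefore applies for every $T$.

Suppose instead that $\fb(t_0)>0$ for some $t_0$, and fix $k_1\in(0,\fb(t_0))$. Assume, for a contradiction, that for each $T$ we have $\|\delta\|_{L^2(0,T)}\to0$ along some sequence $\eps\downarrow0$. Limits in $\eps$ are taken along that sequence. We compute $\eps\log|a|$ at time $T$ in two ways.

First, \eqref{Xsys} gives
\[
\eps(v-\mu)_t=\ii(2k-U)\big[H(v+\mu)-2\kappa\big](v-\mu)-\delta+\bar\delta v^2-\eps\mu_t.
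\]
The coefficient of $v-\mu$ is $-4\ii k^2+\cO(k)$. It has real part at most $-1$ on a disk far out in the second quadrant. For $k$ in this disk, $v-\mu\to0$ in $L^2(0,T)$. Since
\[
\eps(\log a)_t=-\ii\big((2k-U)H-\ii\bar\delta\big)v+\ii H^2\qquad\text{and}\qquad g_t=(2k-U)H\mu-H^2,
\]
we get $\eps\log a\to-\ii g(k;T)$ on the disk. By \eqref{mx}, $|\eps\log a|\le\|q\|_2^2/(2\eta)$, and by \eqref{laws}, $\lim\|q\|_2^2\le\mathcal M:=2\int_0^\infty UH^2dt$. Vitali's theorem extends the convergence to all of $\C_+$.

The harmonic function $\Im g_t$ vanishes at infinity. Its boundary values are nonnegative, because $U-2k\ge2(U-H)$ on the band. Hence $\Im g(k;T)$ is nondecreasing in $T$ for $k\in\C_+$.

Second, \eqref{pseudo} gives $(Z/t)'\le4tI'-4\eps H\delta_1$, and so
\[
\limsup_{\eps\downarrow0}\frac{Z(T)}{T^2}\le\varrho_T^2:=\frac8T\int_0^TtUH^2|S'|\,dt.
\]
Here $\varrho_T\to0$ as $T\to\infty$, by dominated convergence. At time $T$ put $\nu:=2k+x/(2T)$ and $m_0:=-\ii q/\nu$. By \eqref{mx},
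\[
(\eps\partial_x+2\ii k)(m-m_0)=-\bar qm^2+\frac{xq+2\ii Tp}{2T\nu}-\frac{\ii\eps q}{2T\nu^2}.
\]
The inverse of $\eps\partial_x+2\ii k$ has norm at most $1/(2\eta)$ on $L^2(\R_+)$ and on $L^{4/3}(\R_+)$. Also $\|m\|_4\le\|q\|_4/(2\eta)$. Pairing with $\bar q$ gives
\[
\Big|\eps\log a-\ii\int_0^\infty\frac{|q|^2}\nu\,dx\Big|\le C_\eta\Big(\|q\|_4^4+\frac{\|q\|_2\sqrt{Z}}T+\frac{\eps\|q\|_2^2}T\Big).
\]
For $k=k_1+\ii\eta$ and $x>0$ we have $\Re(\ii/\nu)\le\eta/(2k_1^2)$. Hence, for $T\ge t_0$,
\[
\Im g(k_1+\ii\eta;t_0)\le\Im g(k_1+\ii\eta;T)\le\frac{\mathcal M\eta}{2k_1^2}+C_\eta(\varrho_T+\varrho_T^2),
\]
with $C_\eta$ independent of $T$. Letting $T\to\infty$ and then $\eta\downarrow0$ gives $\gamma(k_1;t_0)\le0$. This contradicts \eqref{g}, because $k_1$ is interior to $\mathrm B(t_0)$. \qed

\section{Comparison of $q^\eps$ with $\tilde q^\eps$}\label{S4}
From now on $\cL:=\log\eps^{-1}$ and $h:=\eps^\beta$, where $0<\beta\le\frac1{10}$. For a vector we write $\psi^\dagger:=\sigma_1\bar\psi$.

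\subsection{Stability of the inverse problem}\label{S41}
We use the following facts from \cite{Z,DZ}. Let $q\in H^{1,1}$, meaning that $q,q_x,xq\in L^2(\R)$. Let $\psi$ be as before, and let $\psi^-$ be the solution with $\psi^-e^{\ii kx/\eps}\to(1,0)^\top$ as $x\to-\infty$. Put
\begin{equation}\label{R}
\sa:=\det[\psi^-,\psi],\qquad R:=\det[\psi^\dagger,\psi^-]/\sa\quad(k\in\R).
\end{equation}
On $\R$ we have $\psi^-/\sa=\psi^\dagger+R\psi$ and $1-|R|^2=|\sa|^{-2}$. In $\C_+$ we have $\log\sa(k)=\frac1{\pi\ii}\int\frac{\log|\sa(l)|}{l-k}\,dl$, and the solution of Riemann-Hilbert Problem~\ref{RHP} is $\mathbf M=[\psi^-/\sa,\psi]e^{\ii kx\sigma_3/\eps}$. The map $q\mapsto R$ is a homeomorphism of $H^{1,1}$ onto $\{R\in H^{1,1}:\sup|R|<1\}$.

We give the unit disk the metric $|dR|/(1-|R|^2)$, in which the distance from $0$ to $R$ is $\operatorname{arcosh}|\sa|$. We write $\mathcal H$ for the Hilbert transform.

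\begin{proposition}\label{P3}
Fix a finite set $\cX\subset\R$, a compactly supported $\gamma\in C^{1/2}(\R)$, and $K>0$. Let $q_0,q_1\in H^{1,1}$ depend on $\eps$, and suppose that
\begin{equation}\label{st1}
\|(1+|x|)q_0\|_2+\|kR_0\|_2+\|kR_1\|_2\le C,\qquad|R_j|\le\tfrac12\ \text{for }|k|\ge K,\qquad\|\eps\log|\sa_0|-\gamma\|_1\le C\eps^{1/2}.
\end{equation}
Let $\vartheta\in H^1$ be real and supported in $[-K,K]$, with $\|\vartheta\|_1\le h$. Let $\Delta(k)$ be the distance between $e^{\ii\vartheta}R_0$ and $R_1$. Suppose that $\Delta+|\mathcal H\vartheta|\le C\cL^2$ on $\R$, and that
\begin{equation}\label{st2}
\Delta\le h^3,\quad|\mathcal H\vartheta|\le Ch\cL\qquad\text{when }\dist(k,\cX)\ge h\text{ and }|k|\le h^{-2}.
\end{equation}
Then $\|q_1-q_0\|_2\le Ch^{1/6}\cL^2$.
\end{proposition}

\begin{proof}
Let $R_s:=e^{2\ii s\vartheta}R_0$ for $0\le s\le\frac12$. For $\frac12\le s\le1$ let $R_s(k)$ move at constant speed along the geodesic to $R_1(k)$. This is a piecewise $C^1$ path in $H^{1,1}$, with $\sup|R_s|<1$ and $|R_s|\le\max(|R_0|,|R_1|)$. Let $q_s$ be the corresponding potentials. All estimates below are uniform in $s$ and $x$, and we often omit $s$.

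\emph{Step 1: the Green's function.} Let $m^-:=\psi^-_2/\psi^-_1$, so that $|m^-|<1$. For $|\omega|=1$ put
\[
G_\omega:=\frac{(1+\bar\omega m^-)(1+\omega m)}{1-mm^-},\qquad G:=\tfrac12(G_\omega+G_{-\omega})=\frac{1+mm^-}{1-mm^-}.
\]
These functions tend to $1$ at infinity. They have positive real part in $\overline{\C}_+$, because
\[
\frac2{G_\omega}=\frac{1-\omega m}{1+\omega m}+\frac{1-\bar\omega m^-}{1+\bar\omega m^-}.
\]
On the real axis,
\begin{equation}\label{Greal}
G_\omega=|\omega\psi_1+\psi_2|^2+\bar\omega R(\omega\psi_1+\psi_2)^2,\qquad G=|\psi|^2+2R\psi_1\psi_2.
\end{equation}
Thus $(1-|R|)|\psi|^2\le\Re G$, and the arguments of $G_\omega$ and $G$ are at most $\arcsin|R|$ in modulus. Since $\|R\|_1\le C$, the formula $\log G_\omega(k)=\frac1\pi\int\frac{\arg G_\omega(l)}{l-k}\,dl$ shows that $|G_\omega|\le C$ on the line $\eta=1$. The Schwarz lemma and the Poisson formula now give
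\begin{equation}\label{Gbound}
|G_\omega|\le C/\eta\quad(0<\eta\le1),\qquad\int_j^{j+1}\Re G\,dk\le C\quad(j\in\R).
\end{equation}

We use one consequence twice. Let $\chi$ be a fixed smooth bump function, or a translate of one. If $F$ is analytic in $\C_+$ and continuous up to $\R$, then
\begin{equation}\label{bump}
\Big|\int_\R\chi F\,dk\Big|\le C\sup_{0<\eta\le1}\eta^2|F|.
\end{equation}
This follows from Stokes' theorem applied to an extension of $\chi$ with $|\dbar\chi|\le C\eta^2$. For $|k|\ge K$ we have $|\arg G|\le\pi/6$, hence $|G|^2\le2\Re(G^2)$. Taking $F=G^2$ gives
\begin{equation}\label{GL2}
\|G\|_{L^2(j,j+1)}\le C,\qquad|j|\ge K+2.
\end{equation}

\emph{Step 2: variation along the path.} Let a dot denote $\partial_s$. The matrix $\dot{\mathbf M}\mathbf M^{-1}$ is the Cauchy integral of its jump, which is
\[
[\psi^\dagger,\psi]\begin{bmatrix}0&-\overline{\dot R}\\\dot R&0\end{bmatrix}[\psi^\dagger,\psi]^{-1}.
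\]
The coefficients of $(2\ii k)^{-1}$ in $M_{12}$ and $M_{22}$ are $q$ and $-\eps^{-1}\int_x^\infty|q|^2$. Therefore
\begin{equation}\label{var}
\dot q=\frac1\pi\int\Big(\dot R\psi_1^2+\overline{\dot R\psi_2^2}\Big)dk,\qquad\partial_s\int_x^\infty|q|^2dy=-\frac{2\eps}\pi\Re\int\dot R\psi_1\psi_2\,dk.
\end{equation}

For $s>\frac12$, both integrals are bounded by $C\int\Delta\,\Re G\,dk$. By \eqref{st1} and \eqref{GL2}, the range $|k|>h^{-2}$ contributes at most
\[
C\sum_{|j|\ge h^{-2}-1}\big\||R_0|+|R_1|\big\|_{L^2(j,j+1)}\le Ch.
\]

For $s<\frac12$ we have $\dot R=2\ii\vartheta R$. By \eqref{Greal},
\[
\Im G=2\Im(R\psi_1\psi_2),\qquad\Im(G_\omega-G)=\Im\big[\omega\big(R\psi_1^2-\overline{R\psi_2^2}\big)\big].
\]
So both integrals in \eqref{var} are fixed linear combinations of the numbers $\int\vartheta\,\Im G_\omega\,dk$ with $\omega^4=1$. Let $\mathcal C$ be the analytic function in $\C_+$ with boundary value $\vartheta+\ii\mathcal H\vartheta$ that vanishes at infinity. Then $|\mathcal C|\le h/\eta$. Apply \eqref{bump} to $F=\mathcal CG_\omega$, with $\chi=1$ on $[-K,K]$, and take imaginary parts. Since $0<\Re G_\omega\le2\Re G$, this gives
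\[
\Big|\int\vartheta\,\Im G_\omega\,dk\Big|\le2\int\chi|\mathcal H\vartheta|\,\Re G\,dk+Ch.
\]

In both cases, \eqref{st2} and \eqref{Gbound} yield
\begin{equation}\label{qdot}
|\dot q_s(x)|+\frac1\eps\Big|\partial_s\int_x^\infty|q_s|^2dy\Big|\le Ch\cL+C\cL^2\mathcal N_s(x),\qquad\mathcal N_s(x):=\int_{\dist(k,\cX)<h}\Re G\,dk\le C.
\end{equation}
Put $L:=h^{-2/3}$. By \eqref{st1} and \eqref{qdot},
\begin{equation}\label{masstail}
\|q_s\|_2\le C,\qquad\int_{|x|>L/2}|q_s|^2dx\le CL^{-2}+C\eps\cL^2\le CL^{-2}.
\end{equation}

\emph{Step 3: the exceptional set carries few states.} Let $k=k_*+\ii h$ with $k_*\in\cX$. We have
\[
\int_\R(G-1)\,dx=\ii\eps\,\partial_k\log\sa.
\]
For compactly supported potentials this follows by integrating $\eps\partial_x\det[\psi^-,\partial_k\psi]=\ii\sa G$, and in general by approximation.

Since $\|\Delta\|_1\le C$, the last bound in \eqref{st1} holds for every $\sa_s$. Hence $|\eps\partial_k\log\sa|\le C(h^{-1/2}+h^{-2}\eps^{1/2})\le Ch^{-1/2}$. Next, $1-\Re G\le2|mm^-|$. The inequality in \eqref{mx}, its mirror image for $m^-$, and \eqref{masstail} give
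\[
\int_{|x|>L}(1-\Re G)\,dx\le Ch^{-2}L^{-2}.
\]
Consequently $\int_{-L}^L\Re G\,dx\le C(L+h^{-1/2}+h^{-2}L^{-2})\le Ch^{-2/3}$. The Poisson formula gives $\mathcal N_s\le2\pi h\sum_{k_*}\Re G(k_*+\ii h)$, so
\[
\int_{-L}^L\mathcal N_s\,dx\le Ch^{1/3}.
\]
By \eqref{qdot} and \eqref{masstail}, $\|q_1-q_0\|_2^2\le C(Lh^2\cL^2+h^{1/3}\cL^4+L^{-2})$.
\end{proof}

\subsection{Semiclassical behavior of the spectral functions}
Assume the hypotheses of Theorem~\ref{T3}, with $\frac23<\alpha<\frac34$. Functions of $t$ are now evaluated at $T$ unless they appear under an integral sign. For real $k$ define
\begin{equation}\label{v0}
\mathbf v_0:=\frac{\lambda+\lambda^{-1}}2e^{-\ii g/\eps}\left(\begin{bmatrix}-\ii\mu e^{\ii S/\eps}\\1\end{bmatrix}-\varkappa\begin{bmatrix}e^{\ii S/\eps}\\\ii\mu\end{bmatrix}\right).
\end{equation}
Here $\varkappa:=\exp\big(-2\ii\eps^{-1}\int_{t_+}^T\Omega\,dt\big)$ if $k\in(k_\fa,k_\fb)$ and $t_+(k)<T$, and $\varkappa:=0$ otherwise.

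Let $\cX$ be a finite set containing $k_\fa$, $k_\fb$, $-U_0/2$, $\fa(T)$, and $\fb(T)$. Call a real number $k$ \emph{regular} if $|k|\le h^{-2}$ and $\dist(k,\cX)\ge h^2$. For regular $k$ we have $ch^{1/2}\le|\mathbf v_0|e^{-\gamma/\eps}\le Ch^{-1/2}$, and either $\gamma=0$ or $\gamma\ge h^C$.

\begin{proposition}\label{P4}
The estimates \eqref{tildebc} hold. Let $\mathbf v$ be either the vector $(b,a)^\top$ of $q^\eps(\cdot,T)$ or the second column of $\tilde{\mathbf M}_+$ at $(x,t)=(0,T)$. Let $q_*$ be the corresponding value $q^\eps(0,T)$ or $\tilde q^\eps(0,T)$. For suitable $\cX$, $K$, $C_1$ and small $\beta$, the following hold.
\begin{itemize}
\item[(a)] For regular $k$, $|\mathbf v-\mathbf v_0|\le h^5|\mathbf v_0|$.
\item[(b)] On $[-K,K]$, the function $e^{-\gamma/\eps}\mathbf v$ has modulus at least $\eps^{C_1}$ and $C^{1/5}$ norm at most $\eps^{-C_1}$.
\item[(c)] On $\{\gamma\ge3\eps\}$ there is a continuous real function $\varsigma$ with $|\mathbf v^\dagger+e^{\ii\varsigma}\mathbf v|\le\eps^{-C_1}e^{-\gamma/\eps}$. The difference $\varsigma-(4k^2T-2\Phi)/\eps$ is $\cO(\cL)$ on this set, and $\cO(h^5)$ at its regular points.
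\item[(d)] For $|k|\ge K$, $|v_1/v_2-q_*/(2\ii k)|\le Ck^{-2}+\zeta(k)$, where $\|k\zeta\|_2+\|\zeta\|_\infty=o(1)$.
\end{itemize}
The number $K$ may be increased at will, at the cost of increasing $C_1$.
\end{proposition}

The proof is given in Appendix~\ref{AppA} for $\tilde q^\eps$, and in Appendix~\ref{AppB} for $q^\eps$.

\subsection{Proof of Theorem~\ref{T3}}
It remains to prove \eqref{interior}. The reflection coefficient defining $\tilde q^\eps(\cdot,T)$ is only H\"older continuous, so we first mollify it. For fixed $\eps$, a sufficiently fine mollification changes $\tilde{\mathbf M}_+$ arbitrarily little in $C^{1/5}$. Hence Proposition~\ref{P4} remains true up to constant factors. The potentials converge pointwise, so by Fatou's lemma it suffices to treat the mollified potential. That potential belongs to $H^{1,1}$, and its vector $\mathbf v$ equals $\psi|_{x=0}$.

Extend $q^\eps(\cdot,T)$ and $\tilde q^\eps(\cdot,T)$ from $x>0$ to the line by the ramps $q_*(1+x/\eps)_+$, $x<0$. Call the results $q_0$ and $q_1$. Both belong to $H^{1,1}$, and $\|(1+|x|)q_0\|_2\le C$ by \eqref{laws} and \eqref{MQdelta}.

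At $x=0$ and for real $k$, the vector $\psi^-$ depends only on $(k,q_*)$, and it is a bounded Lipschitz function of these variables. It satisfies $|\psi^-_1|^2-|\psi^-_2|^2=1$, and integration by parts gives $m^-=\overline{q_*/(2\ii k)}+\cO(k^{-2})$. By \eqref{R}, $|\sa_j|$ is therefore comparable with $|\mathbf v|$, and $|R_j|\le C|m^--\bar m|$ at $x=0$. Now \eqref{st1} follows from (b) and (d) if $K$ is large.

By (b), (c), and \eqref{R},
\[
R_j=e^{\ii\varsigma_j}+\cO(\eps^{-2C_1}e^{-2\gamma/\eps})=e^{\ii\varsigma_j}+\cO(\eps^2)\qquad\text{where }\gamma\ge\gamma_*:=(C_1+1)\eps\cL.
\]
On this set let $\vartheta_0$ be the continuous branch of $\arg(R_1/R_0)$ that is close to $\varsigma_1-\varsigma_0$. Since $\gamma\in C^{1/2}$, there is a smooth cutoff $\chi$, with $|\chi'|\le\eps^{-C}$, that vanishes where $\gamma\le\gamma_*$ and equals $1$ where $\gamma\ge2\gamma_*$. Put $\vartheta:=\chi\vartheta_0\in H^1$.

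By (b) and (c), $\vartheta$ has $C^{1/5}$ norm at most $\eps^{-C}$. It is $\cO(\cL)$ everywhere and $\cO(h^5)$ at regular points. Thus $\|\vartheta\|_1\le Ch^2\cL$. Splitting the Hilbert integral at distance $\eps^{C'}$ from the singularity, with $C'$ large, gives $|\mathcal H\vartheta|\le C\cL^2$ everywhere and $|\mathcal H\vartheta|\le Ch\cL$ where $\dist(k,\cX)\ge h$.

We finally estimate $\Delta$. Where $\gamma\ge2\gamma_*$, the numbers $e^{\ii\vartheta}R_0$ and $R_1$ have the same argument, so
\[
\Delta=\big|\operatorname{arcosh}|\sa_1|-\operatorname{arcosh}|\sa_0|\big|.
\]
This is $\cO(\cL)$ by (b). At regular points it is $\cO(h^5)$, by (a) and \eqref{tildebc}. Where $\gamma<2\gamma_*$ we have $|\sa_j|\le\eps^{-C}$, so again $\Delta=\cO(\cL)$. At regular points of this last set $\gamma=0$, whence $\vartheta=0$, $|\sa_j|^2\le C/h$, and $|R_1-R_0|\le Ch^5$. There $\Delta\le Ch^4$.

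All hypotheses of Proposition~\ref{P3} hold, and \eqref{interior} follows for every $c<\beta/6$. \qed

\section{Concluding Remarks}
\begin{remark}
The range of $\alpha$ in \eqref{interior} is a limitation of the proof. The bound $\alpha>\frac23$ makes the effect of rounding on the spectral functions negligible. The bound $\alpha<\frac34$ makes \eqref{MQdelta} strong enough where two turning points coalesce. We have not proved \eqref{interior} for $\alpha=1$, although Corollary~\ref{C1} covers that case. We have not tried to optimize the exponent $c$.
\end{remark}

\begin{remark}
The times $t_\fa$ and $t_\fb$ are excluded from Theorem~\ref{T3} only because we use the parametrix of \cite{MQ}. They play no role in \S\ref{S3}. The estimates of that section hold in $L^2(0,T)$, and we do not claim them pointwise in $t$.
\end{remark}

\begin{remark}
Theorem~\ref{T2} does not locate the first time at which the approximation fails. Theorem~\ref{T1} shows that this cannot happen before \eqref{noreturn} fails. Nonzero initial data and subsonic inflow, $U<H$, are not treated here.
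\end{remark}

\appendix
\section{Proof of Proposition~\ref{P4} for $\tilde q^\eps$}\label{AppA}
We quote the construction of \cite[\S4.2]{MQ} at $(x,t)=(0,T)$. The functions called $g$ and $\Delta$ there are our $g$ and $\gamma$. The unimodular matrix $\mathbf N:=\tilde{\mathbf M}e^{-\ii g\sigma_3/\eps}$ has on $[k_\fa,k_\fb]$ the jump
\[
\mathbf J=\begin{bmatrix}e^{2(\gamma-\tau)/\eps}&-Y^\eps e^{-2\ii\phi/\eps}\\Y^\eps e^{2\ii\phi/\eps}&e^{-2\gamma/\eps}\end{bmatrix},\qquad\phi:=2k^2T-\Phi-\Re g.
\]
It factors as $\mathbf N=\mathbf E\dot{\mathbf O}\mathbf L$, where the factors have the following properties.
\begin{itemize}
\item The lens factor $\mathbf L$ is triangular and bounded. Just above the real axis its second column is $(0,1)^\top$, except where $t_+(k)<T$. There the column is $(-e^{-2\ii\phi/\eps},1)^\top$, with an extra factor $Y^\eps$ in the first entry near $k_\fa$ and $k_\fb$.
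\item The parametrix $\dot{\mathbf O}$ is $\cO(\eps^{-1/6})$. At distance $\varrho\ge\eps^{1/4}$ from $\fa(T)$ and $\fb(T)$,
\[
\dot{\mathbf O}=\big(\mathbb I+\cO(\eps\varrho^{-3})\big)\frac{\lambda+\lambda^{-1}}2\begin{bmatrix}1&-\ii\mu e^{\ii S/\eps}\\\ii\mu e^{-\ii S/\eps}&1\end{bmatrix}.
\]
\item The matrix $\mathbf E$ solves a small-norm problem on a fixed bounded contour $\Sigma$. The closure $\Sigma'$ of the nonreal part of $\Sigma$ meets $\R$ transversally at finitely many points, which we add to $\cX$. The jump $\mathbf J^{\mathbf E}$ is $\mathbb I+\cO(\eps)$ on two circles. On four segments issuing from $k_\fa$ and $k_\fb$, the only nonzero entry of $\mathbf J^{\mathbf E}-\mathbb I$ is $\pm Y^\eps e^{\pm2\ii\phi/\eps}=\cO(\cL^{-1/2})$. Elsewhere the jump is exponentially close to $\mathbb I$.
\end{itemize}
On the four segments $Y^\eps$ is bounded. Also, $\phi'$ diverges logarithmically at the endpoint $k_*\in\{k_\fa,k_\fb\}$, with the sign that makes the exponential decay \cite[\S4.2.1]{MQ}. The entry is therefore also $\cO(e^{-c|k-k_*|/\eps})$. Thus
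\[
\|\mathbf J^{\mathbf E}-\mathbb I\|_1+\|\mathbf J^{\mathbf E}-\mathbb I\|_2^2+\|\mathbf E_--\mathbb I\|_2^2=\cO(\eps).
\]
Since $\mathbf E-\mathbb I$ is the Cauchy integral of $\mathbf E_-(\mathbf J^{\mathbf E}-\mathbb I)$,
\begin{equation}\label{E}
\|\mathbf E(k)-\mathbb I\|\le\frac{C\eps}{\dist(k,\Sigma')}+\frac{Ce^{-c/\eps}}{\dist(k,\Sigma)}.
\end{equation}
In particular, $\tilde M_{12}/\tilde M_{22}=-\ii\mu e^{\ii S/\eps}+\cO(\eps)$ outside a fixed disk. The Laurent series of this ratio begins with $\tilde q^\eps/(2\ii k)+\eps\tilde q^\eps_x/(4k^2)$. This proves \eqref{tildebc} and (d).

We next pass to the real axis. The functions $g$ and $\tau$ belong to $C^{1/2}$ by \eqref{g}, and $\Phi$ does by \cite[\S4.1.1]{MQ}. Hence $\mathbf J$, extended by $\mathbb I$, has $C^{1/4}$ norm at most $C/\eps$. Let $N:=\sup\|\mathbf N\|$, which is finite and equals $\sup_\R\|\mathbf N_+\|$ by Schwarz symmetry.

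Fix $k_1\in\R$. The function equal to $\mathbf N$ in $\C_+$ and to $\mathbf N\mathbf J(k_1)$ in $\C_-$ has additive jump $\cO(N\eps^{-1}|k-k_1|^{1/4})$. Cauchy's formula in the unit disk about $k_1$ gives
\begin{equation}\label{Holder}
\|\mathbf N(k)-\mathbf N_+(k_1)\|\le CN\eps^{-1}|k-k_1|^{1/4},\qquad|\Re k-k_1|\le\Im k\le\tfrac12.
\end{equation}
Choose such a $k$ with $|k-k_1|\le\eps^8$ and $\dist(k,\Sigma)\ge c\eps^8$. Then \eqref{E} and \eqref{Holder} give $N\le C\eps N+\eps^{-8}$, so $N\le2\eps^{-8}$. Statement (b) follows from \eqref{Holder} and $\det\mathbf N=1$.

For regular $k_1$, apply \eqref{E} and \eqref{Holder} at $k=k_1+\ii\eps^{40}$. Where $t_+<T$ we have $\phi=-\frac12S+\int_{t_+}^T\Omega\,dt$, and $Y^\eps-1$ is smaller than every power of $\eps$. We obtain $\mathbf v=\mathbf v_0+\cO(\eps h^{-C}e^{\gamma/\eps})$, which gives (a) for small $\beta$.

Finally, let $\varsigma:=(4k^2T-2\Phi)/\eps$. By the jump condition and Schwarz symmetry, the first column of $\tilde{\mathbf M}_+$ is $\mathbf v^\dagger+Y^\eps e^{\ii\varsigma}\mathbf v$. This column has norm at most $Ne^{-\gamma/\eps}$, and $1-Y^\eps\le e^{-2\gamma/\eps}$. This proves (c). \qed

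\section{Proof of Proposition~\ref{P4} for $q^\eps$}\label{AppB}
Statement (d) follows from \eqref{tail} and \eqref{MQdelta}. For real $k$, let $\mathbf T(t,s)\in\mathrm{SL}(2,\R)$ be the propagator of \eqref{Xsys} for the rounded data. The vector $\mathbf v$ corresponds to the solution with $\mathbf X(0)=e^{\ii S(0)/(2\eps)}(1,\ii)^\top$, so $|\mathbf v|$ is comparable with $\|\mathbf T(T,0)\|$. Below, $\fa,\fb,\Omega,\lambda$ are functions of $t$ formed from the unrounded data, and $\gamma_{s,t}:=\int_s^t|\Im\Omega|$.

On $[0,2\ell]$, the matrix in \eqref{Xsys} differs from $\ii\sigma_2\Re\Omega$ by $\cO(\langle k\rangle\ell^{3/2})$ in $L^1$. Also $\gamma_{0,2\ell}=\cO(\ell^{3/2})$. Since $\alpha>\frac23$, the ratio $\ell^{3/2}/\eps$ is a positive power of $\eps$. On this interval $\mathbf T(t,s)$ is therefore the rotation through $-\eps^{-1}\int_s^t\Re\Omega$, up to an error $\cO(\langle k\rangle\eps^c)$, for $|k|\le h^{-2}$ and small $\beta$.

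\subsection*{Uniform upper bounds}
Let $|k|\le K$ and $t\ge2\ell$. Put
\[
\lambda_\nu^4:=\frac{|k-\fa|+\nu}{|k-\fb|+\nu},\qquad\varpi:=(|k-\fa|+\eps)^{-1/2}+(|k-\fb|+\eps)^{-1/2}.
\]
Nondegeneracy of the extrema gives $\int\varpi\,dt\le C\cL$ and $\int\varpi^2dt\le C\eps^{-1/2}$. By \eqref{MQdelta}, and because $\alpha<\frac34$,
\begin{equation}\label{small}
\int_{2\ell}^T\varpi|\delta-\eps D|\,dt\le C\eps^{7/4-\alpha}=o(\eps).
\end{equation}
In the variables $(X/\lambda_\eps,\lambda_\eps Y)$, the matrix in \eqref{Xsys} becomes
\[
\ii\sigma_2\Re\Omega-\sigma_1|\Im\Omega|+\cO\big(\eps\varpi+\varpi|\delta-\eps D|+\eps|D|+\eps|\partial_t\log\lambda_\eps|\big).
\]
The error has $L^1$ norm $\cO(\eps\cL)$, since $\fa$ and $\fb$ are piecewise monotone. Hence, for $0\le s\le t\le T$ and every nonzero real solution,
\begin{equation}\label{crude}
\|\mathbf T(t,s)^{\pm1}\|\le\eps^{-C}e^{\gamma_{s,t}/\eps},\qquad\arg(X+\ii Y)\Big|_s^t=-\frac1\eps\int_s^t\Re\Omega+\cO(\cL+\gamma_{s,t}/\eps).
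\end{equation}
Duhamel's formula now gives $\|\partial_k\mathbf T(T,0)\|\le\eps^{-C}e^{\gamma/\eps}$. This proves the upper bound in (b). The lower bound is immediate if $\gamma<3\eps$.

\subsection*{A decaying solution}
Let $\gamma\ge3\eps$. Put $(s_1,s_2):=(t_-,t_+)\cap(2\ell,T)$ and $\varrho(t):=\min(t-s_1,s_2-t)$. Define $t_1<t_2$ by $\gamma_{s_1,t_1}=\gamma_{t_2,s_2}=\eps$.

Let $f:=\fb-k$. By Assumption~\ref{A1}, $f'$ is the product of the decreasing function $t^{-1/2}(t_\fb-t)$ and a factor lying between two positive constants. Integrating $f'$ from $t$ in the direction in which $f$ decreases, we find on $(s_1,s_2)$ that $|f'|\le Cf/\varrho$ and $f\ge c\varrho^2$. The same monotonicity then gives $f(t')\le Cf(t)$ for $|t'-t|\le\varrho(t)$. All three bounds hold also for $f:=k-\fa$.

It follows that $\eps\le C|\Omega|\varrho$ on $[t_1,t_2]$. On this interval we therefore have $f\ge c\eps$ for both choices of $f$, and
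\[
\eps(|\xi|+|D|)\le C|\Omega|,\qquad|\lambda|^{\pm2}\le C\varpi.
\]
Consider the real solution $\mathbf X_*=A(|\lambda|e^u,|\lambda|^{-1}e^{-u})^\top$ with $u(t_2)=0$ and $A(t_2)=1$. It obeys
\begin{align*}
\eps u_t&=|\Omega|\sinh2u-\eps(\xi+D)+\cO(\varpi|\delta-\eps D|\cosh2u),\\
\eps(\log A)_t&=-|\Omega|\cosh2u+\cO(\varpi|\delta-\eps D|\cosh2u).
\end{align*}
As $t$ decreases, the first two terms in the first equation push $u$ toward zero whenever $|u|$ exceeds a fixed constant. By \eqref{small}, $|u|\le C$ on $[t_1,t_2]$, and $A(t_1)\ge\frac12e^{\gamma_{t_1,t_2}/\eps}$. Together with \eqref{crude}, this gives
\begin{equation}\label{decay}
|\mathbf X_*(T)|\le\eps^{-C}e^{-\gamma/\eps}|\mathbf X_*(0)|.
\end{equation}
Since $\det\mathbf T=1$, the lower bound in (b) follows.

Continue $\arg(X_*+\ii Y_*)$ from its value in $(0,\pi/2)$ at $t_2$ back to $t=0$, and call the result $\Theta(k)$. This function is continuous in $k$, and by \eqref{crude}
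\begin{equation}\label{Theta}
\Theta=\frac\pi4+\frac1\eps\int_0^{t_-}\Omega\,dt+\cO(\cL).
\end{equation}
In the original variables, $\mathbf X_*$ is a multiple of $\Psi^\dagger+\ii e^{-\ii S(0)/\eps-2\ii\Theta}\Psi$. By \eqref{decay} and \eqref{Theta}, the function $\varsigma:=\frac\pi2-2\Theta+(4k^2T-S(0))/\eps$ satisfies all of (c) except the estimate at regular points.

\subsection*{Regular points}
Write $\lesssim$ for an inequality that holds up to a factor $h^{-C}$. For regular $k$, the turning points $t_\pm$ that lie in $[0,T]$ are simple. They are at distance at least $h^C$ from each other and from $0$ and $T$. If $\varrho(t)\le1$ now denotes the distance to these points, truncated at $1$, then $|r|^{-2}\lesssim1/\varrho$.

Where $\varrho\ge\sqrt\eps$ and $t\ge2\ell$, use the substitution \eqref{corr}. Then $|\varphi|\lesssim\eps^{1/4}$, and \eqref{hat} gives
\[
|\hat W-\Omega|+|\hat P_1|+|\hat P_2|\lesssim|\delta-\eps D|\varrho^{-1/2}+\eps^2t^{-3/2}\varrho^{-5/2}.
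\]
By \eqref{MQdelta}, the right side has $L^1$ norm $\lesssim\eps^{5/4}$.

Where $\varrho\le\sqrt\eps$, compare \eqref{Xsys} with the Airy system obtained by dropping $\delta$, linearizing the entry that vanishes, and freezing the other entry. Use the variables $(X/\lambda_\nu,\lambda_\nu Y)$ with $\nu=\eps^{2/3}$. In these variables the Airy propagator is $\lesssim e^{\gamma_{s,t}/\eps}$ \cite[\S9.7]{DLMF}. The difference of the coefficient matrices is
\[
\lesssim(\varrho+\nu)^{3/2}+\eps+|\delta-\eps D|(\varrho+\nu)^{-1/2},
\]
which again has $L^1$ norm $\lesssim\eps^{5/4}$.

By Gronwall's inequality, on each of these at most five intervals the propagator equals its WKB or Airy model up to an error $\lesssim\eps^{1/4}e^{\gamma_{s,t}/\eps}$, measured in the scaled variables. At $\varrho=\sqrt\eps$ the Airy functions match the WKB solutions to the same accuracy. In the variables $(X/|\lambda|,|\lambda|Y)$, the asymptotics of $\operatorname{Ai}$ give the connection rules
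\begin{align}
(\cos\omega_-,\sin\omega_-)\quad(t<t_-)\quad&\longleftarrow\quad\tfrac12(1,1)e^{-\gamma_{t_-,t}/\eps},&\omega_-&:=\frac\pi4+\frac1\eps\int_t^{t_-}\Omega,\label{conn1}\\
\tfrac12(1,-1)e^{-\gamma_{t,t_+}/\eps}\quad&\longrightarrow\quad(\cos\omega_+,\sin\omega_+)\quad(t>t_+),&\omega_+&:=-\frac\pi4-\frac1\eps\int_{t_+}^t\Omega.\label{conn2}
\end{align}

We multiply the propagators. The Wronskian with the solution \eqref{conn1} determines the growing part of $\mathbf X$ inside the band. The decaying part is negligible because $\gamma\ge h^C$. If $t_+<T$ we then apply \eqref{conn2}. In every case, including that of no turning points,
\[
\mathbf X(T)=e^{\ii S(0)/(2\eps)}e^{\ii\int_0^T\Omega/\eps}\left(\begin{bmatrix}\lambda\\\ii/\lambda\end{bmatrix}-\ii\varkappa\begin{bmatrix}\lambda\\-\ii/\lambda\end{bmatrix}\right)+\cO(\eps^ch^{-C}e^{\gamma/\eps}).
\]
In the original variables the leading term is \eqref{v0}. This proves (a) for small $\beta$.

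Finally, follow $\mathbf X_*$ backward from the midpoint of $(s_1,s_2)$, where $|u|\le C$. By the estimates above, its direction stays in the open first quadrant until it aligns with $(1,1)$. From then on it follows the solution \eqref{conn1}, with relative error $\cO(\eps^ch^{-C})$, uniformly down to $t=0$. The rule \eqref{conn1} holds for the continuously continued angle, and not only modulo $2\pi$, because the $j$th zero $-x_j$ of $\operatorname{Ai}$ satisfies $\frac23x_j^{3/2}+\frac\pi4=j\pi+o(1)$ \cite[\S9.9]{DLMF}. So at regular points the error in \eqref{Theta} is $\cO(\eps^ch^{-C})$. This completes the proof of (c). \qed

\end{document}
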